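\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem{tma}{Theorem}
\newtheorem{cor}[tma]{Corollary}
\newtheorem{lma}[tma]{Lemma}
\newtheorem{prop}[tma]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Interpolating sequences for mappings into manifolds]{Interpolating sequences for analytic mappings of the disc into complex manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menal Ferrer, Monreal Gal\'an and Nicolau found the sequences on which Schwarz's Lemma is, up to a constant, the only obstruction to interpolation by analytic selfmappings of the disc. We prove that on these sequences the same holds for mappings into any complex manifold of bounded geometry, of finite or infinite dimension. This characterizes the interpolating sequences for convex domains, strongly pseudoconvex domains and Teichm\"uller spaces. For compact targets a new phenomenon appears: arbitrary values can be interpolated on every sufficiently separated sequence.
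\end{abstract}

\maketitle

\section{Introduction.}

Let $\D$ be the unit disc, let $\beta$ be the distance given by the metric $2|dz|/(1-|z|^2)$, and let $\Delta(z,r)$ be the hyperbolic disc of center $z$ and radius $r$. Interpolation by bounded analytic functions is governed by two classical results: the matrix criterion of Nevanlinna and Pick, and Carleson's geometric description of interpolating sequences (see \cite{Gar}). If the values lie in a complex manifold $X$, there is in general neither a Pick matrix nor a linear structure. What survives is Schwarz's Lemma. The Kobayashi distance $k_X$, normalized by $k_\D=\beta$, satisfies $k_X(f(z),f(w))\le\beta(z,w)$ for every analytic $f:\D\to X$. We ask when this two-point condition, strengthened by a constant, is also sufficient.

Let $d$ be a distance on $X$. A sequence $Z=\{z_n\}$ of distinct points of $\D$ is \emph{interpolating for $X$} if there is $\eps>0$ such that, whenever $w_n\in X$ satisfy
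\begin{equation}\label{comp}
d(w_n,w_m)\le\eps\,\beta(z_n,z_m)\quad\text{for all }n,m,
\end{equation}
some analytic $f:\D\to X$ has $f(z_n)=w_n$ for all $n$. For $X=\D$ the problem was posed and solved in \cite{MMN}.

\begin{thmA}[Menal Ferrer, Monreal Gal\'an, Nicolau]
The sequence $Z$ is interpolating for $(\D,\beta)$ if and only if
\begin{itemize}
\item[$(a)$] it splits into two separated sequences, and
\item[$(b)$] there are $M>0$ and $0<\alpha<1$ with $\#(Z\cap\Delta(z,r))\le Me^{\alpha r}$ for all $z\in\D$ and $r>0$.
\end{itemize}
\end{thmA}

Our targets are connected complex manifolds, modelled on Banach spaces and endowed with a length distance $d$ inducing the topology. We say that $X$ has \emph{uniform charts} with constant $N\ge1$ if for each $p\in X$ there is a biholomorphism $\chi_p$, from the open unit ball of a Banach space $E_p$ onto an open subset of $X$ containing $\{q:d(p,q)<1/N\}$, such that $\chi_p(0)=p$ and
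$$N^{-1}\|a-b\|\le d(\chi_p(a),\chi_p(b))\le N\|a-b\|.$$
We say that $X$ has \emph{bounded geometry} with constant $N$ if some covering of $X$, possibly $X$ itself, has such charts for the lifted length distance. Banach spaces and compact Hermitian manifolds have bounded geometry. With the Kobayashi distance, so do bounded strongly pseudoconvex domains and, with an absolute constant $N$, all hyperbolic Riemann surfaces, all Teichm\"uller spaces and all bounded convex domains in Banach spaces (see Section \ref{charts}). Our main result is the following.

\begin{tma}\label{main}
Let $Z$ satisfy $(a)$ and $(b)$, and let $N\ge1$. There are constants $\eps_0,C>0$, depending only on $Z$ and $N$, with the following property. If $X$ has bounded geometry with constant $N$ and the values $w_n\in X$ satisfy \eqref{comp} with $0<\eps\le\eps_0$, then there is an analytic, $C\eps$-Lipschitz mapping $f:\D\to X$ with $f(z_n)=w_n$ for all $n$.
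\end{tma}

No assumption is made on the dimension, the topology or the sign of the curvature of $X$. For the classical targets the converse holds too.

\begin{cor}\label{char}
Let $X$ be one of the following, with its Kobayashi distance:
\begin{itemize}
\item[(i)] a bounded convex domain in a nonzero complex Banach space;
\item[(ii)] the Teichm\"uller space of a compact surface of genus at least two, or the universal Teichm\"uller space;
\item[(iii)] a bounded strongly pseudoconvex domain in $\C^n$ with $C^2$ boundary.
\end{itemize}
Then $Z$ is interpolating for $X$ if and only if it satisfies $(a)$ and $(b)$. In cases {\rm(i)} and {\rm(ii)} the constant $\eps$ can be chosen to depend on $Z$ alone.
\end{cor}

Thus a single $\eps$ serves for the Euclidean balls of all dimensions, for the unit ball of the operators on a Hilbert space, and for every other bounded convex domain. For compact targets the converse fails in the strongest way.

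\begin{tma}\label{compact}
Let $X$ have bounded geometry with constant $N$ and finite diameter $D$; for instance, let $X$ be any compact connected complex manifold. There is $C=C(N)$ such that, if $0<\eps\le1$ and
$$\beta(z_n,z_m)\ge C(1+D/\eps)\quad\text{for }n\ne m,$$
then for \emph{every} sequence $\{w_n\}\subset X$ there is an analytic, $\eps$-Lipschitz mapping $f:\D\to X$ with $f(z_n)=w_n$ for all $n$.
\end{tma}

The nodes here may come within a bounded distance of every point of $\D$, so they need not satisfy even the Blaschke condition. The target may be Kobayashi hyperbolic. For example, if $X$ is a compact Riemann surface of genus at least two, then $N$ is absolute and $D>1$. Arbitrary values can therefore be interpolated on any sequence with separation $CD$, where $C$ is an absolute constant. By Schwarz's Lemma, separation $D$ is necessary.

\medskip

Conditions $(a)$ and $(b)$ were first found by B\o e and Nicolau \cite{BN} for the Bloch space. The sufficiency parts of their theorem and of Theorem A are the cases $X=\C$ and $X=\D$ of Theorem \ref{main}. Related scalar results concern positive harmonic functions \cite{BlN} and hyperbolic differences of higher order \cite{MP}. Forstneri\v c and Winkelmann \cite{FW} constructed analytic discs through any countable subset of a connected complex manifold, but their nodes cannot be prescribed. The closest relative of Theorem \ref{compact} that we know is Eremenko's interpolation theorem \cite{Ere} for curves from $\C$ to projective space on sparse sets. It relies on the rational curves of the target, and a hyperbolic manifold has none.

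\medskip

The proof in \cite{MMN} uses the target twice: centers of mass require nonpositive curvature, and the $\bar\partial$-equation is normalized by a scalar outer function. We replace both steps. First, condition $(b)$ yields a partition of unity on the disc whose gradients form a Carleson measure and whose nerve is a \emph{tree}. Lipschitz data extend along a tree into any length space, and this is why the topology of $X$ plays no role. The construction is a two-dimensional counterpart of the intermediate family of intervals in \cite{BN}. Second, we glue infinitely many local analytic mappings that nearly agree. Iterative gluing goes back to Cartan's lemma; for mappings into manifolds see Rosay \cite{Ros} and Forstneri\v c \cite{For}. The new point is that the tangent bundle never has to be trivialized. Vectors are transported only between nearby points of $X$ and discarded otherwise, and the next iteration absorbs the error. The estimates then depend only on $N$ and on one scalar kernel. For Theorem \ref{main} this is the kernel of Jones \cite{Jon}. For Theorem \ref{compact} we use a weighted kernel, and steer each value to its destination in a bounded number of small steps.

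\medskip

Section \ref{nec} proves the necessity in Corollary \ref{char}. Section \ref{glue} verifies the examples and contains the gluing result. Theorem \ref{main} is proved in Section \ref{suf} and Theorem \ref{compact} in Section \ref{cpt}. We write $C,c$ for positive constants that may change from line to line, and $dA$ for area measure.

\section{Necessity.}\label{nec}

\subsection{Reduction to the disc}
Let $H=\{\Rea\zeta<1\}$, a half plane containing $\D$.

\begin{lma}\label{retract}
Suppose there are analytic mappings $\iota:\D\to X$ and $F:X\to H$ with $F(\iota(\zeta))=\zeta$. If $Z$ is interpolating for $(X,k_X)$, then it satisfies $(a)$ and $(b)$.
\end{lma}

\begin{proof}
Let $P$ be the right half plane. Define $\iota_j:P\to X$ and $F_j:X\to P$ by
$$\iota_j(\zeta)=\iota\Big(\frac{j-\zeta}{j+\zeta}\Big),\qquad F_j=\frac j2(1-F).$$
Then $F_j(\iota_j(\zeta))=j\zeta/(j+\zeta)\to\zeta$ as $j\to\infty$. Let $\eps$ be an interpolation constant for $X$, and let $w_n\in P$ satisfy \eqref{comp} for the hyperbolic distance of $P$. The values $\iota_j(w_n)$ satisfy \eqref{comp} in $X$, so they are interpolated by some $f_j$. A subsequence of $F_j\circ f_j$ converges to an analytic $f:\D\to P$ with $f(z_n)=w_n$. Now apply Theorem A.
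\end{proof}

\subsection{The targets of Corollary \ref{char}}
Let $\Omega$ be a bounded convex domain in a Banach space $E$. For $p\in\Omega$, the formula
$$\|v\|_p=\inf\{t>0: p+\D v/t\subset\Omega\}$$
defines an equivalent norm on $E$. For each $v\neq0$ there is a continuous linear functional $\ell$ such that
\begin{equation}\label{support}
\ell(\Omega-p)\subset H,\qquad|\ell|\le\|\cdot\|_p,\qquad|\ell(v)|=\|v\|_p.
\end{equation}
Indeed, assume $\|v\|_p=1$. Then $p+\lambda v\in\partial\Omega$ for some unimodular $\lambda$. The Hahn--Banach theorem gives $\ell$ with $\Rea\ell<1$ on $\Omega-p$ and $\Rea\ell(\lambda v)=1$. The image of the open unit ball of $\|\cdot\|_p$ is a disc centered at $0$ inside $H$. Hence $|\ell|\le\|\cdot\|_p$, and so $\ell(\lambda v)=1$. Lemma \ref{retract} now applies with $\iota(\zeta)=p+\zeta v/\ell(v)$ and $F(x)=\ell(x-p)$.

If $X\subset\C^n$ is a bounded domain with $C^2$ boundary, let $\xi\in\partial X$ be farthest from the origin, and let $p$ be the center of a ball in $X$ tangent to $\partial X$ at $\xi$. Take $\iota(\zeta)=p+\zeta(\xi-p)$ and $F(x)=\langle x-p,\xi-p\rangle/|\xi-p|^2$.

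In the Teichm\"uller space of a compact surface, Kra \cite{Kra} proved that the Carath\'eodory and Teichm\"uller metrics agree on the Teichm\"uller disc $\iota$ generated by the square of an abelian differential. An extremal function for the Carath\'eodory metric then gives $F:X\to\D$ with $F\circ\iota=\mathrm{id}$. Finally, realize the universal Teichm\"uller space as the set of univalent functions $z+b_1/z+b_2/z^2+\cdots$ on $|z|>1$ with quasiconformal extension. Take $\iota(\zeta)=z+\zeta/z$ and $F=b_1$, which maps into $\D$ by the area theorem.

\section{Gluing.}\label{glue}

\subsection{Examples of uniform charts}\label{charts}
For a compact Hermitian manifold, it is enough to translate and rescale the charts of a finite atlas.

For a bounded convex domain take $E_p=(E,\|\cdot\|_p)$ and $\chi_p(a)=p+a/2$. If $\|a\|_p,\|b\|_p<1/2$, affine discs give $k_\Omega(p+a,p+b)\le C\|a-b\|_p$. The functional \eqref{support} for $v=a-b$ gives
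$$k_\Omega(p+a,p+b)\ge k_H(\ell(a),\ell(b))\ge c\|a-b\|_p.$$
Likewise $k_\Omega(p,p+v)\ge k_H(0,\ell(v))\ge c$ when $\|v\|_p\ge1/2$. So $N$ is an absolute constant. Hyperbolic Riemann surfaces are covered by $\D$, and have bounded geometry with the same constant.

Suppose next that for each $p\in X$ there is a biholomorphism $\phi$ of $X$ onto a domain in a Banach space, with $\phi(p)=0$ and $B(0,s)\subset\phi(X)\subset B(0,1)$. The same argument, with norming functionals in place of \eqref{support}, shows that $\chi_p(a)=\phi^{-1}(sa/2)$ are uniform charts for $k_X$, with $N=N(s)$. The Bers embeddings provide such mappings with $s=1/3$ for every Teichm\"uller space \cite{Leh}. For strongly pseudoconvex domains with $C^2$ boundary they exist, for some $s>0$, by \cite{DGZ}. Hence Corollary \ref{char} follows from Theorem \ref{main} and Section \ref{nec}.

\subsection{Transport of vectors}
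In the rest of this section $X$ has uniform charts, and all constants, including those in $O(\cdot)$, depend only on $N$. Schwarz's Lemma in the chart at $f(z)$ gives the following fact. If $f$ is analytic on $|z'-z|<\rho$, and $d(f(z'),f(z))\le\sigma<1/N$ there, then
\begin{equation}\label{cauchy}
\limsup_{z'\to z}\frac{d(f(z'),f(z))}{|z'-z|}\le\frac{N^2\sigma}{\rho}.
\end{equation}

Put $r=1/(8N^3)$. If $d(p,q)\le r$, then $\gamma_{pq}=\chi_p^{-1}\circ\chi_q$ is analytic and bounded by $1$ on $\|a\|<1/(2N^2)$. Its first two derivatives are therefore bounded on $\|a\|\le1/(4N^2)$, a ball containing $\chi_q^{-1}(p)$.

\begin{lma}\label{transport}
There are linear operators $\tau_{pq}:E_q\to E_p$, defined for all $p,q\in X$ and of norm at most $C$, such that whenever $d(p,p')\le\sigma\le r/4$,
\begin{align}
\|\tau_{pq}-\tau_{pp'}\tau_{p'q}\|&\le C\sigma\quad\text{for all }q\in X,\label{t1}\\
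\|\gamma_{pp'}(a)-\gamma_{pp'}(b)-\tau_{pp'}(a-b)\|&\le C\sigma\|a-b\|\quad\text{if }\|a\|,\|b\|\le\sigma.\label{t2}
\end{align}
\end{lma}

\begin{proof}
Let $\vartheta$ equal $1$ on $[0,r/4]$, vanish on $[r/2,\infty)$ and be linear in between. Set
$$\tau_{pq}=\vartheta(d(p,q))\,\gamma_{pq}'(\chi_q^{-1}(p))$$
if $d(p,q)\le r$, and $\tau_{pq}=0$ otherwise. The bound on second derivatives gives \eqref{t2}. In \eqref{t1} both terms vanish unless $p$ and $p'$ are within distance $r$ of $q$. In that case the chain rule gives
$$\gamma_{pq}'(\chi_q^{-1}(p))=\tau_{pp'}\,\gamma_{p'q}'(\chi_q^{-1}(p))=\tau_{pp'}\,\gamma_{p'q}'(\chi_q^{-1}(p'))+O(\sigma).$$
Since $\vartheta$ is Lipschitz, \eqref{t1} follows.
\end{proof}

\subsection{A nonlinear Cousin problem}
Let $\{U_j\}$ be a countable open cover of a plane domain $G$. Let $\theta_j\ge0$ be locally Lipschitz functions with $\sum\theta_j=1$, whose supports form a locally finite family and satisfy $\operatorname{supp}\theta_j\subset U_j$. Put $m=\sum|\nabla\theta_j|$. By a \emph{Cauchy kernel} we mean a measurable function $K(z,\zeta)$, defined for $z\in G$ and almost every $\zeta$ with $m(\zeta)>0$, such that $K(z,\zeta)-1/(\pi(z-\zeta))$ is analytic in $z$.

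\begin{prop}\label{gluing}
Suppose that a Cauchy kernel $K$, a continuous function $\omega:G\to(0,1]$ and a number $A\ge1$ satisfy
\begin{equation}\label{kernel}
\int_G|K(z,\zeta)|\,m(\zeta)\,\omega(\zeta)\,dA(\zeta)\le A\,\omega(z),\qquad z\in G.
\end{equation}
Let $p_j\in X$, and let $f_j:U_j\to X$ be analytic, with
$$d(f_j,p_j)\le c/A\ \text{ on }U_j,\qquad d(f_j,f_k)\le\delta\omega\ \text{ on }U_j\cap U_k,\qquad\delta\le c/A^2,$$
where $c=c(N)$ is small enough. Then there is an analytic $f:G\to X$ with $d(f,f_j)\le CA\delta\omega$ on $U_j$. Moreover, $f(z_0)=w$ whenever $K(z_0,\cdot)=0$ and all the $f_j$ defined at $z_0$ take the value $w$ there.
\end{prop}

\begin{proof}
We first describe one step of an iteration. Assume that
\begin{equation}\label{hyp}
d(f_j,p_j)\le\sigma,\qquad d(f_j,f_k)\le\lambda\omega,\qquad A\lambda\le\sigma\le c_0,
\end{equation}
where $c_0=c_0(N)$ is small. Write $\chi_j,E_j,\gamma_{jk},\tau_{jk}$ for the objects attached to the points $p_j$. If $U_j$ meets $U_k$, then $d(p_j,p_k)\le3\sigma$, and $\chi_j^{-1}f_k=O(\sigma)$ on the intersection. On $U_j$ define
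$$h_j=\sum_k\theta_k\,\chi_j^{-1}f_k,\qquad b_j=\bar\partial h_j=\sum_k\bar\partial\theta_k\,(\chi_j^{-1}f_k-\chi_j^{-1}f_j).$$
Then $h_j-\chi_j^{-1}f_j=O(\lambda\omega)$ and $b_j=O(\lambda\omega m)$. On $U_j\cap U_l\cap U_k$, estimate \eqref{t2} gives
$$\chi_j^{-1}f_k-\chi_j^{-1}f_l=\tau_{jl}(\chi_l^{-1}f_k-\chi_l^{-1}f_l)+O(\sigma\lambda\omega).$$
Multiply by $\theta_k$ or by $\bar\partial\theta_k$, and sum in $k$. On $U_j\cap U_l$ we obtain
\begin{align}
h_j-\chi_j^{-1}f_l&=\tau_{jl}(h_l-\chi_l^{-1}f_l)+O(\sigma\lambda\omega),\label{h}\\
b_j&=\tau_{jl}b_l+O(\sigma\lambda\omega m).\label{b}
\end{align}

Extend $b_j$ to a function $g_j:G\to E_j$ by setting $g_j=\sum_k\theta_k\tau_{jk}b_k$ outside $U_j$. By \eqref{b}, almost everywhere in $G$,
$$g_j=\sum_k\theta_k\tau_{jk}b_k+O(\sigma\lambda\omega m),\qquad g_j=O(\lambda\omega m).$$
Hence, if $U_j$ meets $U_l$, estimate \eqref{t1} shows that $g_j-\tau_{jl}g_l=O(\sigma\lambda\omega m)$ almost everywhere in the whole of $G$. By \eqref{kernel}, the Bochner integrals $v_j(z)=\int K(z,\zeta)g_j(\zeta)\,dA(\zeta)$ satisfy
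\begin{equation}\label{v}
v_j=O(A\lambda\omega),\qquad v_j-\tau_{jl}v_l=O(A\sigma\lambda\omega).
\end{equation}
Locally, $v_j$ is the Cauchy transform of a bounded function plus an analytic function. (An integral of analytic functions is analytic when the integral of their norms is locally bounded.) So $v_j$ is continuous, $\bar\partial v_j=g_j$, and $u_j=h_j-v_j$ is analytic on $U_j$.

We have $u_j-\chi_j^{-1}f_j=O(A\lambda\omega)$, and thus $u_j=O(\sigma)$. On $U_j\cap U_l$, estimates \eqref{t2}, \eqref{h} and \eqref{v} give
$$\gamma_{jl}(u_l)=\chi_j^{-1}f_l+\tau_{jl}(h_l-v_l-\chi_l^{-1}f_l)+O(A\sigma\lambda\omega)=u_j+O(A\sigma\lambda\omega).$$
Therefore the analytic mappings $f_j^*=\chi_j\circ u_j$ satisfy, for some $C_1=C_1(N)\ge1$,
$$d(f_j^*,f_j)\le C_1A\lambda\omega,\qquad d(f_j^*,f_l^*)\le C_1A\sigma\lambda\omega.$$
At a point $z_0$ as in the statement, $h_j(z_0)=\chi_j^{-1}(w)$ and $v_j(z_0)=0$. Hence $f_j^*(z_0)=w$.

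Now put $c_1=\min\{c_0,1/(2C_1)\}$, $\sigma=c_1/A$ and $c=c_1/(4C_1)$. Apply the step repeatedly with $\lambda=\delta,\delta/2,\delta/4,\dots$, keeping the points $p_j$ fixed. Each step halves the bound for $d(f_j,f_l)$. The total displacement of $f_j$ is at most $2C_1A\delta\omega\le\sigma/2$, and initially $d(f_j,p_j)\le\sigma/4$. So \eqref{hyp} holds at every step. The iterates converge uniformly in the charts $\chi_j$, and their limits agree on the intersections. They define $f$.
\end{proof}

\section{Sufficiency.}\label{suf}

We prove Theorem \ref{main} in the upper half plane $\Hp$, with the metric $|dz|/y$. Write $z=x+iy$ and $z_n=x_n+iy_n$. By $(a)$ there is $0<\eta\le1/20$ such that no hyperbolic disc of radius $5\eta$ contains three nodes. Constants in this section depend only on $M,\alpha,\eta$ and $N$.

A \emph{box} is a set $Q=I\times(0,\ell]$, where $I$ is an interval of length $\ell$. We denote by $z_Q$ the midpoint of its top side. A function $m\ge0$ is a \emph{Carleson density} with bound $A_0$ if $m\le A_0/y$ and $\int_Qm\,dA\le A_0\ell$ for all boxes. The nodes of $Q$ with $y_n>e^{-k}\ell$ lie in $\Delta(z_Q,k+C)$. So $(b)$ implies
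\begin{equation}\label{pack}
\sum_{z_n\in Q}y_n^s\le C(s)\,\ell^s,\qquad s>\alpha.
\end{equation}

\subsection{A tree adapted to the sequence}
Fix $\alpha<s<t<1$, put $\nu=t-s$, and define
$$W(z)=\sum_n\frac{y_n^s}{|z-\bar z_n|^t}.$$
On the real line $W$ is an $A_1$ weight, and the next lemma is in the spirit of the Coifman--Rochberg construction of BMO functions \cite{CR}.

\begin{lma}\label{weight}
The function $W$ is smooth in $\Hp$ and has the following properties.
\begin{itemize}
\item[(i)] $W(z)\le Cy^{-\nu}$ and $W(z_n)\ge y_n^{-\nu}/2$.
\item[(ii)] $|\nabla\log W|$ is at most $1/y$, and is a Carleson density with bound $C$.
\item[(iii)] Every connected subset of $\{W>\lambda\}$ projects onto a real interval of length at most $C\lambda^{-1/\nu}$.
\end{itemize}
\end{lma}

\begin{proof}
We have $|z-\bar z_n|>y$, and the nodes with $|z-\bar z_n|\le2^ky$ lie in a box of side $2^{k+1}y$. By \eqref{pack}, $W(z)\le C\sum_{k\ge0}(2^ky)^{s-t}\le Cy^{-\nu}$. The $n$-th term alone gives the lower bound at $z_n$. The series can be differentiated termwise, and
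\begin{equation}\label{grad}
|\nabla W(z)|\le\sum_ny_n^s|z-\bar z_n|^{-t-1}\le W(z)/y.
\end{equation}
Fix a box $Q$ and put $d_n=|z_Q-\bar z_n|>\ell$. On $Q$ we have $|z-\bar z_n|\le3d_n$, and so $W\ge W(z_Q)/3$. Moreover,
$$\int_I|x-\bar z_n|^{-t}dx+\int_Q|z-\bar z_n|^{-t-1}dA\le C\ell\,d_n^{-t}.$$
Indeed, if $d_n\ge4\ell$, then $|z-\bar z_n|\ge d_n/2$ on $\overline Q$. If $d_n<4\ell$, both integrals are at most $C\ell^{1-t}$ because $t<1$. Summing in $n$ and using \eqref{grad},
$$\int_IW(x)\,dx+\int_Q|\nabla W|\,dA\le C\ell\,W(z_Q).$$
This proves (ii). Finally, $W$ decreases with $y$. Hence $W(x)>\lambda$ on any bounded interval $I$ contained in the projection in (iii). Then $\lambda\le CW(z_Q)\le C\ell^{-\nu}$, which gives (iii).
\end{proof}

Put $u=\log W$. Let $T$ be the graph whose vertices are the pairs $v=(k,G_v)$, where $k$ is an integer and $G_v$ is a component of $\{u>k-1\}$. Join $v$ to its \emph{parent}, the unique vertex $(k-1,G')$ with $G'\supset G_v$. Since $u$ is bounded below on every compact path, $T$ is connected. Since parents are unique, $T$ is a tree. Let $d_T$ be its graph distance.

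Choose a smooth function $\phi\ge0$, supported in $[-2/3,2/3]$, whose integer translates add up to $1$. For $v=(k,G_v)$ set
$$U_v=G_v\cap\{u<k+1\},\qquad\phi_v=\phi(u-k)\,\mathbf 1_{G_v}.$$
The $\phi_v$ form a smooth, locally finite partition of unity with supports in the sets $U_v$. By Lemma \ref{weight}, $\sum|\nabla\phi_v|\le C|\nabla u|$ is a Carleson density. Two different sets $U_v,U_w$ can meet only if $v$ and $w$ are adjacent. Furthermore,
\begin{equation}\label{tree}
\beta(z_n,z_m)\le C(1+d_T(v,w))\quad\text{if }z_n\in U_v,\ z_m\in U_w.
\end{equation}
To see this, pick $x_v$ in the projection of $G_v$ and put $a_v=x_v+ie^{-k/\nu}$. By (iii), $\beta(a_v,a_w)\le C$ for adjacent vertices. If $z_n\in U_v$, then $y_n$ is comparable to $e^{-k/\nu}$ by (i), and $|x_n-x_v|\le Ce^{-k/\nu}$ by (iii). Thus $\beta(z_n,a_v)\le C$, and \eqref{tree} follows.

\subsection{Extension along a tree}
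Extension results of the following kind are known (see \cite{Mat,LS}). We include a proof of the version we need.

\begin{lma}\label{extension}
Let $S$ be a nonempty set of vertices of a tree $T$, let $X$ be a length space, and let $g:S\to X$ be $L$-Lipschitz, with $L>0$. There is a mapping $P$ from the vertices of $T$ to $X$ such that $d(P(v),P(w))\le25L$ for adjacent vertices, and $d(P,g)\le2L$ on $S$.
\end{lma}

\begin{proof}
Root the tree at a vertex $o\in S$. Put $h(v)=d_T(v,S)$ and $r(v)=\max\{1,\lfloor h(v)/2\rfloor\}$, so that $h(v)\le3r(v)$. Let $q(v)$ be the value of $g$ at a point of $S$ nearest to $v$. Call $o$ a \emph{station}. If $v$ is a station, declare its descendants at distance $r(v)$ to be the stations that \emph{follow} $v$.

Suppose that $w$ follows $v$. Either $r(v)=1$, or $h(w)\ge h(v)-r(v)\ge r(v)$. In both cases $r(v)\le3r(w)$, and hence
$$d(q(v),q(w))\le L(2h(v)+2r(v))\le8Lr(v)\le24Lr(w).$$
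Choose points $q_0=q(v),q_1,\dots,q_{r(w)}=q(w)$ with consecutive distances at most $25L$. Set $P=q_i$ on all the descendants of $w$ at distance $i$, for $1\le i\le r(w)$. At $o$ and its children set $P=g(o)$. Then $P(w)=q(v)=q_0$, so the first estimate holds.

Any $v'\in S\setminus\{o\}$ is a descendant of some station $w$ at a distance between $1$ and $r(w)$. Then $h(w)\le r(w)$, which forces $r(w)=1$ and $h(w)\le1$. So $P(v')=q(w)$ is within $2L$ of $g(v')$.
\end{proof}

\subsection{The kernel}
The next lemma is due to Jones \cite{Jon}. We recall the argument, because we need the bound at all interior points.

\begin{lma}\label{jones}
If $m$ is a Carleson density with bound $A_0$, there is a Cauchy kernel $K_0$ on $\Hp$ with $\int|K_0(z,\zeta)|m(\zeta)\,dA(\zeta)\le CA_0$ for all $z\in\Hp$.
\end{lma}

\begin{proof}
Put $d\mu=m\,dA/A_0$ and
$$K_0(z,\zeta)=\frac1{\pi(z-\zeta)}\,\frac{\zeta-\bar\zeta}{z-\bar\zeta}\,\exp\int_{\Ima\xi\le\Ima\zeta}\Big(\frac i{\zeta-\bar\xi}-\frac i{z-\bar\xi}\Big)d\mu(\xi).$$
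The Carleson condition gives $\int\Ima\zeta\,|\zeta-\bar\xi|^{-2}d\mu(\xi)\le C$. So the integral in the exponent converges, and its real part is at most $C-S(\Ima\zeta)$, where
$$S(h)=\int_{\Ima\xi\le h}\frac{\Ima\xi}{|z-\bar\xi|^2}\,d\mu(\xi).$$
Where $|z-\zeta|<y/2$ we have $|K_0|\le C/|z-\zeta|$ and $d\mu\le2\,dA/y$, so this region contributes at most $C$ to $\int|K_0|\,d\mu$. Elsewhere $|z-\bar\zeta|\le5|z-\zeta|$, and the contribution is at most
$$C\int\frac{\Ima\zeta}{|z-\bar\zeta|^2}\,e^{-S(\Ima\zeta)}d\mu(\zeta)=C\int_0^\infty e^{-S(h)}\,dS(h)\le C.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $V_a$ be the components of $\bigcup_n\Delta(z_n,2\eta)$. By the choice of $\eta$, each of them contains one or two nodes. Fix one and call it $z_{n(a)}$. Since $|\nabla u|\le1/y$, we have $|u-u(z_{n(a)})|\le6\eta<1/2$ on $V_a$. Taking for $k$ an integer nearest to $u(z_{n(a)})$, we find a vertex $v(a)$ with $V_a\subset U_{v(a)}$.

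Let $S$ be the set of these vertices. For each $v\in S$ choose an index $a$ with $v(a)=v$, and put $g(v)=w_{n(a)}$. By \eqref{comp} and \eqref{tree}, $g$ is $C\eps$-Lipschitz. Lemma \ref{extension} and \eqref{tree} then give points $P(v)\in X$ such that $d(P(v),P(w))\le C\eps$ for adjacent vertices, and $d(P(v(a)),w_{n(a)})\le C\eps$ for every $a$.

Let $\Pi:\widetilde X\to X$ be a covering with uniform charts. Lifting paths edge by edge along $T$, we find points $p_v$ over $P(v)$ with $d(p_v,p_w)\le C\eps$ for adjacent vertices. Next we lift $w_{n(a)}$ to a point $p_a$ within $C\eps$ of $p_{v(a)}$. If $V_a$ contains a second node $z_k$, we lift $w_k$ to a point $p_a'$ with $d(p_a,p_a')\le2\eps\beta(z_{n(a)},z_k)$.

We apply Proposition \ref{gluing} in $\widetilde X$, with the cover of $\Hp$ formed by the sets $U_v\setminus Z$ and $V_a$. On $U_v\setminus Z$ take $f_v\equiv p_v$. On $V_a$ take $f_a\equiv p_a$ if there is one node, and
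$$f_a(z)=\chi_{p_a}\Big(\frac{z-z_{n(a)}}{z_k-z_{n(a)}}\,\chi_{p_a}^{-1}(p_a')\Big)$$
if there are two. On $V_a$ the quotient is at most $C/\beta(z_{n(a)},z_k)$ in modulus, so $d(f_a,p_a)\le C\eps$. The sets $V_a$ are disjoint, and $V_a$ meets $U_v$ only if $d_T(v,v(a))\le1$. Hence any two of the local mappings are within $C\eps$ of each other on their common domain.

Let $\kappa$ be the piecewise linear function of $\beta(z,Z)$ that equals $1$ for $\beta(z,Z)\le\eta/2$ and $0$ for $\beta(z,Z)\ge\eta$. We use the partition of unity formed by the functions $(1-\kappa)\phi_v$ and $\kappa\mathbf 1_{V_a}$. Then
$$m\le C|\nabla u|+Cy^{-1}\mathbf 1_{\{\beta(z,Z)<\eta\}},$$
which is a Carleson density by Lemma \ref{weight} and by \eqref{pack} with $s=1$. Moreover, $m$ vanishes where $\beta(z,Z)<\eta/2$.

Let $B$ be the Blaschke product with zeros $Z$. Where $\beta(z,Z)\ge\eta/2$, its factors are bounded below, so
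$$\log\frac1{|B(z)|}\le C\sum_n\frac{y\,y_n}{|z-\bar z_n|^2}\le C,$$
again by \eqref{pack} with $s=1$. With $K_0$ as in Lemma \ref{jones}, the Cauchy kernel
$$K(z,\zeta)=K_0(z,\zeta)\,B(z)/B(\zeta)$$
therefore satisfies \eqref{kernel} with $\omega=1$ and $A=C$, and $K(z_n,\cdot)=0$ for all $n$.

If $\eps$ is small enough, Proposition \ref{gluing} gives an analytic $\tilde f:\Hp\to\widetilde X$ that agrees with $f_a$ at the nodes of $V_a$, and is within $C\eps$ of $p_v$ on $U_v$. Thus $f=\Pi\circ\tilde f$ interpolates the values $w_n$. Every hyperbolic disc of radius $1/4$ lies in some $U_v$, so \eqref{cauchy} shows that $f$ is $C\eps$-Lipschitz. \qed

\section{Compact targets.}\label{cpt}

We return to the unit disc. Constants in this section depend only on $N$.

\subsection{One step}
The next lemma moves the values of a mapping slightly, while keeping the change small near the center of the disc.

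\begin{lma}\label{step}
Let $X$ have uniform charts. There are $R_0,c_2,C_2>0$ with the following property. Let $0<h<1$, $G=\{|z|<1-h\}$ and $\omega(z)=(h/(1-|z|))^{1/2}$. Let $g:\D\to X$ be analytic and $c_2$-Lipschitz. Let $\Lambda\subset G$ have mutual distances $\beta\ge R_0$, and let $w_\lambda\in X$ satisfy
$$d(w_\lambda,g(\lambda))\le\delta\,\omega(\lambda)\quad(\lambda\in\Lambda),\qquad\delta\le c_2.$$
Then there is an analytic $g^*:G\to X$ with $g^*(\lambda)=w_\lambda$ on $\Lambda$ and $d(g^*,g)\le C_2\delta\omega$ on $G$.
\end{lma}

\begin{proof}
Put $\omega_0(z)=(1-|z|^2)^{-1/2}$, which is comparable to $h^{-1/2}\omega$, and
$$P_\zeta(z)=\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^2,\qquad K_0(z,\zeta)=\frac{P_\zeta(z)}{\pi(z-\zeta)}.$$
The substitution $\zeta=(z-\xi)/(1-\bar z\xi)$ gives
\begin{equation}\label{k0}
\int_\D|K_0(z,\zeta)|\frac{\omega_0(\zeta)}{1-|\zeta|^2}\,dA(\zeta)=\frac{\omega_0(z)}\pi\int_\D\frac{(1-|\xi|^2)^{1/2}}{|\xi|\,|1-\bar z\xi|^2}\,dA(\xi)\le C\omega_0(z),
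\end{equation}
since the circular means of $|1-\bar z\xi|^{-2}$ are at most $1/(1-|\xi|^2)$.

The set $\Lambda$ is finite, and for $R_0>4$ the discs $\Delta(\lambda,1)$ are disjoint. Compare each term below with an integral over the corresponding disc, and make the same substitution. For $R\ge0$ we get
$$\sum_{\beta(\lambda,z)\ge R}|P_\lambda(z)|\,\omega_0(\lambda)\le C\omega_0(z)\int_{\beta(0,\xi)\ge R-1}\frac{(1-|\xi|^2)^{-1/2}}{|1-\bar z\xi|}\,dA(\xi).$$
The circular means of $|1-\bar z\xi|^{-1}$ are at most $C\log(e/(1-|\xi|))$. So the last integral is bounded, and tends to $0$ as $R\to\infty$, uniformly in $z$. If $R_0$ is large, the matrix $(P_\lambda(\lambda'))$ is therefore within $1/2$ of the identity, as an operator for the norm $\max|c_\lambda|/\omega_0(\lambda)$. Inverting it, we obtain linear combinations $F_\lambda$ of the functions $P_{\lambda'}$ such that
$$F_\lambda(\lambda')=\delta_{\lambda\lambda'},\qquad\sum_\lambda|F_\lambda(z)|\,\omega_0(\lambda)\le C\omega_0(z).$$
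The Cauchy kernel
$$K(z,\zeta)=K_0(z,\zeta)-\sum_\lambda F_\lambda(z)K_0(\lambda,\zeta)$$
vanishes for $z\in\Lambda$, and satisfies the same bound \eqref{k0} with a larger constant.

Let $\{a_j\}$ be a maximal $1$-separated subset of $\D$. Take a smooth partition of unity with supports in the discs $\Delta(a_j,2)$ and with $m\le C/(1-|z|^2)$. Restrict it to $G$, and put $U_j=\Delta(a_j,2)\cap G$ and $p_j=g(a_j)$. Then \eqref{kernel} holds with an absolute constant $A$. If $U_j$ misses $\Lambda$, put $f_j=g$. Otherwise $U_j$ contains exactly one $\lambda\in\Lambda$, and we put
$$f_j=\chi_j\big(\chi_j^{-1}g+\chi_j^{-1}(w_\lambda)-\chi_j^{-1}(g(\lambda))\big).$$
The values of $\omega$ on $U_j$ are comparable, so $d(f_j,g)\le C\delta\omega$ there. Also $d(f_j,p_j)\le Cc_2$. For small $c_2$, Proposition \ref{gluing} gives $g^*$.
\end{proof}

\subsection{Proof of Theorem \ref{compact}}
Let $\Pi:\widetilde X\to X$ be a covering with uniform charts. Put $\delta=c_3\eps$, where $c_3=c_3(N)$ is small, and $L=\lceil2D/\delta\rceil+2$. It suffices to treat sequences with separation at least $R=C(L+1)$, for a large constant $C$. After an automorphism we may assume that $\beta(0,z_1)=R/2$. Then $\beta(0,z_n)\ge R/2$ for all $n$, and the integers $k_n$ defined by
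$$2^{-k_n-1}<1-|z_n|\le2^{-k_n}$$
satisfy $k_n\ge L$.

Let $D_k$ be the disc of radius $r_k=1+2^{-k}$ about the origin, with hyperbolic distance $\beta_k$. Put
$$\rho_k(z)=r_k-|z|,\qquad\omega_k=(2^{-k-1}/\rho_k)^{1/2}.$$
We construct analytic mappings $f_k:D_k\to\widetilde X$, starting from a constant $f_0$, such that
\begin{gather}
f_k\text{ is }C_3\delta\text{-Lipschitz for }\beta_k,\label{lip}\\
d(f_{k+1},f_k)\le C_2\delta\omega_k\ \text{ on }D_{k+1}.\label{close}
\end{gather}
The constant $C_3=C_3(N)$ is fixed below, and then $c_3$ is chosen so that $\delta$ and $C_3\delta$ are at most $\min\{c_2,\eps,1/N\}$.

\medskip

\emph{The values.} The node $z_n$ is ignored until $k=k_n-L$. At that moment we join $\Pi(f_k(z_n))$ to $w_n$ by a path of length at most $D+\delta$, and lift the path starting at $f_k(z_n)$. In each of the steps $k\to k+1$ with $k_n-L\le k<k_n$, we require the value at $z_n$ to advance along this lift by at most $\delta/2$, so that it reaches the end after $L$ steps. In all later steps we require it to stay fixed.

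Thus step $k\to k+1$ prescribes values on $\Lambda_k=\{z_n:k_n\le k+L\}$. A node whose value moves has $\rho_k(z_n)\le2^{1-k}$, and hence $\omega_k(z_n)\ge1/2$. So every prescribed displacement is at most $\delta\omega_k(z_n)$. On $\Lambda_k$ we have $1-|z_n|>2^{-k-L-1}$, and therefore $r_k^2-|z_n|^2\le2^{L+4}(1-|z_n|^2)$. The formula
$$\sinh^2\frac{\beta_k(z,w)}2=\frac{r_k^2|z-w|^2}{(r_k^2-|z|^2)(r_k^2-|w|^2)}$$
shows that $\sinh(\beta_k/2)\ge2^{-L-4}\sinh(\beta/2)$ on $\Lambda_k$. By the choice of $R$, the set $\Lambda_k$ is $R_0$-separated for $\beta_k$. Given \eqref{lip}, Lemma \ref{step} in the variable $z/r_k$, with $h=2^{-k-1}/r_k$, now produces $f_{k+1}$ with the prescribed values and with \eqref{close}.

\medskip

\emph{The Lipschitz estimate.} Assume \eqref{lip} and \eqref{close} for all indices less than $k$. Fix an integer $J$ with $2^J\ge8N^2$, and set $C_3=8N^2C_2(J+5)$. Let $z\in D_k$, $\rho=\rho_k(z)$ and $\Delta=\{|z'-z|<\rho/2\}$. For $i<k$ we have, on $\Delta$,
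$$\rho_i\ge2^{-i-1},\qquad\omega_i\le\min\{1,(2^{-i}/\rho)^{1/2}\}.$$
Let $l$ be the largest integer in $[0,k-1]$ with $2^{-l}\ge2^J\rho$, and let $l=0$ if there is none. Then $2^{-i}/\rho<2^{J-(i-l-1)}$ for $l<i<k$, and so $\sum_{i=l}^{k-1}\omega_i\le J+5$ on $\Delta$.

If there is no such integer, $f_l$ is constant. Otherwise $\beta_l(z,z')\le2^{l+1}\rho\le2^{1-J}$ for $z'\in\Delta$. In both cases,
$$d(f_k(z'),f_k(z))\le\big(2^{1-J}C_3+2C_2(J+5)\big)\delta\le\frac{C_3\delta}{2N^2},\qquad z'\in\Delta.$$
By \eqref{cauchy}, the pointwise Euclidean Lipschitz constant of $f_k$ at $z$ is at most $C_3\delta/\rho$. The density of the hyperbolic metric of $D_k$ at $z$ is at least $1/\rho$. This proves \eqref{lip} for $k$.

\medskip

On each compact subset of $\D$, $\omega_k$ is bounded by a multiple of $2^{-k/2}$. By \eqref{close}, near any point the mappings $f_k$ eventually take values in one chart, and converge uniformly there. The limit $\tilde f:\D\to\widetilde X$ is analytic. It is $\eps$-Lipschitz, because $\beta_k\le\beta$ on $\D$. Since $\Pi(f_k(z_n))=w_n$ for $k\ge k_n$, the mapping $f=\Pi\circ\tilde f$ solves the problem. \qed

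\subsection{Remark.}
Every pair of nodes satisfies $(a)$ and $(b)$ with the same $M,\alpha,\eta$. Theorem \ref{main} therefore shows that, in a manifold of bounded geometry, any two points $p,q$ are values of an analytic disc at nodes whose hyperbolic distance is at most $C(N)\,d(p,q)$. For $d=k_X$, this says that the Lempert function is comparable to the Kobayashi distance.

Some hypothesis on the target is needed even for this. In $\{|\zeta_1\zeta_2|<1\}\subset\C^2$, the Kobayashi pseudodistance from $(0,0)$ to $(t,t)$ is $\beta(0,t^2)$. But if $f=(f_1,f_2)$ is an analytic disc with $f(0)=(0,0)$ and $f(z)=(t,t)$, then $f_1f_2$ has a double zero at the origin, and so $|z|\ge|t|$.

On the other hand, we have proved the necessity of $(a)$ and $(b)$ only for the targets covered by Lemma \ref{retract}. We do not know exactly which noncompact manifolds of bounded geometry require them.

\begin{thebibliography}{99}
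\bibitem{BlN} D. Blasi and A. Nicolau, \emph{Interpolation by positive harmonic functions}, J. London Math. Soc. 76 (2007), 253--271.
\bibitem{BN} B. B\o e and A. Nicolau, \emph{Interpolation by functions in the Bloch space}, J. Anal. Math. 94 (2004), 171--194.
\bibitem{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.
\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. 368 (2016), 2679--2696.
\bibitem{Ere} A. Eremenko, \emph{Normal holomorphic curves from parabolic regions to projective spaces}, arXiv:0710.1281.
\bibitem{For} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.
\bibitem{FW} F. Forstneri\v c and J. Winkelmann, \emph{Holomorphic discs with dense images}, Math. Res. Lett. 12 (2005), 265--268.
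\bibitem{Gar} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{Jon} P. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.
\bibitem{Kra} I. Kra, \emph{The Carath\'eodory metric on abelian Teichm\"uller disks}, J. Anal. Math. 40 (1981), 129--143.
\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), 3625--3655.
\bibitem{Leh} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.
\bibitem{Mat} J. Matou\v sek, \emph{Extension of Lipschitz mappings on metric trees}, Comment. Math. Univ. Carolin. 31 (1990), 99--104.
\bibitem{MMN} P. Menal Ferrer, N. Monreal Gal\'an and A. Nicolau, \emph{Interpolating sequences for analytic selfmappings of the disc}, Amer. J. Math. 133 (2011), 437--465; arXiv:1305.7064.
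\bibitem{MP} N. Monreal Gal\'an and M. Papadimitrakis, \emph{Interpolation and sampling for analytic selfmappings of the disc}, arXiv:1407.7776.
\bibitem{Ros} J.-P. Rosay, \emph{Approximation of non-holomorphic maps, and Poletsky theory of discs}, J. Korean Math. Soc. 40 (2003), 423--434.
\end{thebibliography}

\end{document}
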